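# A short proof of the inconsistency of the prediction-oracle Lasso in Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu, Tai, Kolar and Aragam bounded the probability that the Lasso, tuned for optimal prediction, recovers the neighborhood of a node in a Gaussian graphical model. We give a short proof of their theorem. Lowering the penalty slightly yields one inequality. Together with the optimality conditions of the Lasso, it shows that exact recovery forces the largest coordinate of a Gaussian vector to be at most six times a $\chi_s$ variable, where $s$ is the number of neighbors. The proof gives explicit constants and improves the exponent $n/(s^2\kappa^6)$ to $n/\kappa$, where $n$ is the sample size and $\kappa$ is the condition number. It also extends the inconsistency from logarithmic to linear sparsity.

## 1 Introduction

The penalty of the Lasso is usually tuned to predict well, even when the aim is to learn which variables matter. These goals conflict. Meinshausen and Bühlmann [8] showed this for a Gaussian graphical model with one edge: the penalty with the least prediction risk, called the *prediction oracle*, selects the wrong neighborhood with probability tending to one. Lyu, Tai, Kolar and Aragam [7, Theorem 1] proved a finite-sample version for every positive definite covariance matrix $\Sigma$. With $p$ variables, $n$ samples and $s\ge1$ neighbors, they bound the probability of exact recovery by

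$$
O\Big(2^s\Big(p^{-\Omega(1/\kappa(\Sigma))}+sp\,e^{-\Omega(n/(s^2\kappa(\Sigma)^6))}\Big)\Big),\tag{1}
$$

where $\kappa(\Sigma)$ is the condition number.

Their proof constructs either a line or two rays of Lasso solutions through the oracle solution. It reduces both cases to near-tangency with an ellipsoid, using block matrix inversion in the second case. It then analyzes near-tangency in a rotated basis chosen for each of the $2^s$ sign patterns. We replace these steps by a deterministic lemma, whose content is the following:

> *If the prediction oracle finds the right neighborhood, then no variable is much more correlated with the noise than the best linear combination of the true neighbors is.*

Besides textbook facts, we use two published results: uniqueness of the Lasso solution, and the standard bound on the singular values of a Gaussian matrix. Both are stated where they are used.

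**Contributions.**

1. We prove (1), with explicit constants and a smaller second term (Theorem 1, Section 4). The proof needs no case distinction, no explicit solution path and no sign-dependent change of basis.
2. We use the same lemma to show that the oracle fails even when $s$ is a small constant fraction of $p$ (Theorem 2 and Corollary 3, Section 4).

## 2 Gaussian graphical models and structure learning

Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. Its graph joins two distinct nodes $i,j$ when $(\Sigma^{-1})_{ij}\ne0$. Equivalently, the neighbors of $j$ are the variables with nonzero coefficients in the population regression of $X_j$ on the rest. Learning the graph therefore amounts to finding the supports of $p$ regression vectors [8]. A small coefficient on a wrong variable costs little in prediction, but it changes the support.

## 3 Related work

Leng, Lin and Wahba [5] proved that the prediction-tuned Lasso is inconsistent for selection under orthogonal designs. For orthonormal designs, Flynn, Hurvich and Simonoff [4] compared the optimal penalty with the largest irrelevant least-squares coefficient. The proof of [8, Proposition 1] already contains the basic dichotomy: an overshrunk coefficient is not optimal for prediction, and otherwise an irrelevant variable is likely to enter. Su, Bogdan and Candès [10] showed that false discoveries occur early on the Lasso path for independent Gaussian designs when $s$, $p$ and $n$ are proportional. Recently, Lyu, Kolar and Aragam [6] proved an asymptotic inconsistency result, for fixed $p$, for the graphical Lasso tuned by approximate cross-validation.

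The closest work is [7], which contains the only earlier proof of (1) known to us. We keep its plan of using local optimality along the Lasso path to reach an unlikely Gaussian event. We also keep its observation that at most one variable is about to enter (Lemma 9 of the arXiv version), which we reprove by counting dimensions. The equation for the direction of the path is familiar from homotopy methods [3, 9]. Our condition on the sample covariance is a form of restricted isometry [1], and pairing the optimality conditions with the estimation error is a standard Lasso device. What we add is the one-sided inequality (7) and the deduction of Lemma 7 from it.

## 4 Main results

### 4.1 Neighborhood selection

We use the setting of [7], with target node $p$ and $[k]=\{1,\dots,k\}$. Write

$$
\Sigma=\begin{bmatrix}\Gamma&v\\ v^\top&a\end{bmatrix}\succ0,\qquad \theta^*=\Gamma^{-1}v,\qquad \mathsf{ne}^*=\operatorname{supp}\theta^*,
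$$

where $\Gamma$ is $(p-1)\times(p-1)$. Let $\kappa$ be the condition number of $\Gamma$, so that $1\le\kappa\le\kappa(\Sigma)$. Put $\|x\|_\Gamma^2=x^\top\Gamma x$ and $\sigma^2=a-v^\top\Gamma^{-1}v>0$. The prediction risk of $\theta\in\mathbb R^{p-1}$ is

$$
R(\theta)=\mathsf E\Big(X_p-\sum_{j<p}\theta_jX_j\Big)^2=\sigma^2+\|\theta-\theta^*\|_\Gamma^2.\tag{2}
$$

The data matrix $\mathbf X=[A\mid\mathbf X_p]\in\mathbb R^{n\times p}$ has independent $\mathcal N(0,\Sigma)$ rows and last column $\mathbf X_p$. For $\lambda>0$, let

$$
\widehat\theta^\lambda=\arg\min_\theta\ \frac1{2n}\|\mathbf X_p-A\theta\|_2^2+\lambda\|\theta\|_1,\qquad \widehat{\mathsf{ne}}^\lambda=\operatorname{supp}\widehat\theta^\lambda .
$$

An *oracle penalty* $\lambda_*$ is a minimizer of $R(\widehat\theta^\lambda)$ over $\lambda>0$. The event $\widehat{\mathsf{ne}}^{\lambda_*}=\mathsf{ne}^*$ means that some minimizer has this property, so our bounds hold under every rule for breaking ties.

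### 4.2 Inconsistency of the prediction oracle

**Theorem 1.** *If $|\mathsf{ne}^*|=s\ge1$, then for every $n$,*

$$
\Pr\big(\widehat{\mathsf{ne}}^{\lambda_*}=\mathsf{ne}^*\big)\le 2^{s+1}p^{-1/(192\kappa)}+2^{s+2}p\,e^{-n/(2304\kappa)}.
$$

Since $s\ge1$ and $1\le\kappa\le\kappa(\Sigma)$, this implies (1) for all values of the parameters. We have not optimized the constants.

Like (1), Theorem 1 is informative only when $s=O(\kappa^{-1}\log p)$. A variation on the last step of its proof removes this restriction.

**Theorem 2.** *In the same setting,*

$$
\Pr\big(\widehat{\mathsf{ne}}^{\lambda_*}=\mathsf{ne}^*\big)\le 2^{s+1}(s/p)^{s/(192\kappa)}+2(ep/s)^s\,e^{-n/(2304\kappa)}.
$$

**Corollary 3.** *If $1\le s\le4^{-192\kappa}p$ and $n\ge4608\,\kappa s\log(ep/s)$, then the probability of exact recovery is at most $3p^{-1/(384\kappa)}$.*

These results concern the oracle penalty. We make no claim about cross-validation itself, which is the subject of a separate theorem in [7].

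## 5 Application to graphical models

Suppose that every node is regressed on all the others, each with its own oracle penalty. Then the bounds for any one non-isolated node also bound the probability that all the estimated neighborhoods, before symmetrization, are correct.

The same holds for a Gaussian directed acyclic graph when each node is regressed on its predecessors in a known topological order. Apply the theorems to the vector formed by a node with $s\ge1$ parents and its predecessors, with $p$ equal to the length of that vector.

## 6 Proof overview

Suppose the oracle solution has the right support. Let $\Delta$ be its estimation error and $z$ the subgradient of the $\ell_1$ norm in its optimality conditions. These conditions read

$$
w=\widehat\Gamma\Delta+\lambda_*z,
$$

where $\widehat\Gamma$ is the sample covariance of the predictors and $w$ lists their sample covariances with the noise.

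First, we lower the penalty slightly. Whether or not a new variable enters, the solution moves in a direction $d$ with $d^\top\widehat\Gamma\Delta=z^\top\Delta$. The risk cannot decrease, so $d^\top\Gamma\Delta\ge0$ to first order. Since $\widehat\Gamma$ is close to $\Gamma$ on the coordinates involved, $z^\top\Delta$ cannot be very negative.

It follows that the terms $\widehat\Gamma\Delta$ and $\lambda_*z$ cannot cancel on the true support. Both are therefore controlled by the $s$ coordinates of $w$ on that support, and hence so is every coordinate of $w$.

Finally, a rescaling of $w$ is exactly $\mathcal N(0,\Gamma)$. When $\Gamma$ has norm one, the largest squared coordinate of such a vector is of order at least $\kappa^{-1}\log p$. A $\chi_s^2$ variable reaches that level with probability at most $2^sp^{-\Omega(1/\kappa)}$. Appendix A gives the details.

## 7 Conclusion

The failure of the prediction oracle comes from a deterministic inequality for the noise covariances, and both of our bounds follow from it by elementary Gaussian estimates. Normality is used in the probability estimates and to ensure that the data have a density. This separation may help in treating other distributions.

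## Appendix A. Proof of Theorem 1

We may assume $n\ge s+2$, since otherwise the bounds in both theorems exceed one. Rescaling the data only reparametrizes the Lasso path and rescales the risk. So we may also assume

$$
\kappa^{-1}I\preceq\Gamma\preceq I .
$$

Write $S=\mathsf{ne}^*$ and

$$
\varepsilon=\mathbf X_p-A\theta^*,\qquad \widehat\Gamma=A^\top A/n,\qquad w=A^\top\varepsilon/n,\qquad W=(w_S^\top\Gamma_{SS}^{-1}w_S)^{1/2}.
$$

The noise $\varepsilon$ is $\mathcal N(0,\sigma^2I_n)$ and independent of $A$. The optimality (KKT) conditions of the Lasso are

$$
w=\widehat\Gamma(\widehat\theta^\lambda-\theta^*)+\lambda z^\lambda,\qquad \|z^\lambda\|_\infty\le1,\qquad z_j^\lambda=\operatorname{sign}\widehat\theta_j^\lambda\ \text{ for }j\in\widehat{\mathsf{ne}}^\lambda.\tag{3}
$$

When the entries of the design have a joint density, almost surely the Lasso solution is unique for every response and every $\lambda>0$ [11, Lemma 4]. Uniqueness implies that $\widehat\theta^\lambda$, and hence $z^\lambda$, is continuous in $\lambda>0$. Indeed, $\lambda\|\widehat\theta^\lambda\|_1\le\|\mathbf X_p\|_2^2/(2n)$, so the solutions are locally bounded, and every limit point as $\lambda\to\lambda_0>0$ minimizes the objective at $\lambda_0$.

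Call a set $T\subseteq[p-1]$ *good* if

$$
|x^\top(\widehat\Gamma-\Gamma)y|\le\frac1{8\sqrt\kappa}\|x\|_\Gamma\|y\|_\Gamma\quad\text{for all }x,y\text{ supported on }T.\tag{4}
$$

For such $x,y$ we have, in particular, $x^\top\widehat\Gamma x\ge\frac78\|x\|_\Gamma^2$ and $|x^\top\widehat\Gamma y|\le\frac98\|x\|_\Gamma\|y\|_\Gamma$.

We need three routine facts, which are proved in Appendix C.

**Lemma 4.** *Almost surely, for every $\lambda>0$ with $\widehat{\mathsf{ne}}^\lambda=S$, at most one $j\notin S$ has $|z_j^\lambda|=1$.*

**Lemma 5.** *A fixed set $T$ fails to be good with probability at most $2e^{|T|/2}e^{-n/(2304\kappa)}$.*

**Lemma 6.** *If $Z\sim\mathcal N(0,\Gamma)$, $B\subseteq[p-1]$ is nonempty and $y\ge0$, then*

$$
\Pr\Big(\kappa\max_{j\in B}Z_j^2\le y\ \Big|\ Z_{B^c}\Big)\le\exp\big(-|B|e^{-y}/2\big).
$$

From now on we discard the null set on which uniqueness or Lemma 4 fails.

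### A.1 Exact recovery bounds the noise covariances

**Lemma 7.** *Suppose that $\widehat{\mathsf{ne}}^{\lambda_*}=S$ and that $S\cup\{j\}$ is good for every $j\in[p-1]$. Then $\|w_J\|_2\le6W$ whenever $|J|\le s$ and $S\cup J$ is good. In particular, $\|w\|_\infty\le6W$.*

*Proof.* Put $\Delta=\widehat\theta^{\lambda_*}-\theta^*$, $z=z^{\lambda_*}$, $D=\|\Delta\|_\Gamma$ and $L=\lambda_*\sqrt s$. The vector $\Delta$ is supported on $S$, and (3) gives

$$
w=\widehat\Gamma\Delta+\lambda_*z.\tag{5}
$$

*Step 1: lower the penalty.* For small $t>0$, let

$$
T=\widehat{\mathsf{ne}}^{\lambda_*-t},\qquad d=(\widehat\theta^{\lambda_*-t}-\widehat\theta^{\lambda_*})/t .
$$

By continuity, for all sufficiently small $t$ we have $S\subseteq T$, and $z_j^{\lambda_*-t}$ can equal $+1$ or $-1$ only if $z_j$ has that same value. Hence $z_j^{\lambda_*-t}=z_j=\pm1$ for all $j\in T$. By Lemma 4, $T$ has at most one element outside $S$. So $T$ is good and $|T|\le2s$.

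Both $d$ and $\Delta$ are supported on $T$. Subtracting the equations (3) at the two penalties gives

$$
(\widehat\Gamma d)_T=z_T.\tag{6}
$$

Consequently,

$$
\tfrac78\|d\|_\Gamma^2\le d^\top\widehat\Gamma d=z^\top d\le\sqrt{2s}\,\|d\|_2\le\sqrt{2s\kappa}\,\|d\|_\Gamma ,
$$

so $\|d\|_\Gamma\le2\sqrt{s\kappa}$. By (2) and the optimality of $\lambda_*$, we have $\|\Delta+td\|_\Gamma^2\ge\|\Delta\|_\Gamma^2$. Thus $d^\top\Gamma\Delta\ge-\frac t2\|d\|_\Gamma^2\ge-2s\kappa t$. Now (6) and (4) give

$$
z^\top\Delta=d^\top\widehat\Gamma\Delta\ge d^\top\Gamma\Delta-\frac{\|d\|_\Gamma D}{8\sqrt\kappa}\ge-2s\kappa t-\tfrac14\sqrt s\,D .
$$

Letting $t\downarrow0$ yields

$$
\lambda_*z^\top\Delta\ge-\tfrac14LD.\tag{7}
$$

*Step 2: use (5) on the support.* By Cauchy–Schwarz, $w^\top x\le W\|x\|_\Gamma$ for every $x$ supported on $S$. Take the inner product of (5) with $\Delta$, and then with the unit vector $\operatorname{sign}(\widehat\theta^{\lambda_*})/\sqrt s$, whose $\Gamma$-norm is at most one. Using (7) in the first case, we get

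$$
WD\ge\tfrac78D^2-\tfrac14LD,\qquad W\ge L-\tfrac98D .
$$

Therefore $\frac78D\le W+\frac14L\le\frac54W+\frac9{32}D$, where the first inequality is trivial if $D=0$. This gives $D\le\frac{40}{19}W$, and so

$$
L+\tfrac98D\le W+\tfrac94D\le6W .
$$

*Step 3: use (5) on $J$.* If $x$ is supported on $J$ and $\|x\|_2=1$, then

$$
w^\top x=x^\top\widehat\Gamma\Delta+\lambda_*z^\top x\le\tfrac98D+\lambda_*\sqrt s\le6W .
$$

Taking the supremum over $x$ proves the lemma. ∎

### A.2 The Gaussian estimate

Let $Z=A^\top\varepsilon/\|\varepsilon\|_2$, which is a positive multiple of $w$. Given $\varepsilon$, this vector is a combination of the independent rows of $A$ whose squared coefficients sum to one. Hence $Z\sim\mathcal N(0,\Gamma)$, and

$$
V:=Z_S^\top\Gamma_{SS}^{-1}Z_S\sim\chi_s^2 .
$$

Since $\mathsf Ee^{3V/8}=2^s$, Markov's inequality gives

$$
\Pr(36\kappa V\ge y)\le2^se^{-y/(96\kappa)}.\tag{8}
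$$

By Lemma 5, all the sets $S\cup\{j\}$ are good except with probability at most

$$
2p\,e^{(s+1)/2}e^{-n/(2304\kappa)}\le2^{s+2}p\,e^{-n/(2304\kappa)}.
$$

When they are all good, Lemma 7 shows that exact recovery implies $\|Z\|_\infty^2\le36V$. Take $y=\frac12\log p$. By Lemma 6, (8) and $p\ge2$,

$$
\begin{aligned}
\Pr\big(\|Z\|_\infty^2\le36V\big)
&\le\Pr\big(\kappa\|Z\|_\infty^2\le y\big)+\Pr(36\kappa V\ge y)\\
&\le e^{-\sqrt p/4}+2^sp^{-1/(192\kappa)}\\
&\le2^{s+1}p^{-1/(192\kappa)}.
\end{aligned}
$$

The last line uses $e^{-\sqrt p/4}\le2p^{-1/2}$. Adding the two probabilities proves Theorem 1. ∎

**Remark 8.** The result is unchanged if one also allows $\lambda_*=0$, with any least-squares solution. In that case (5) and (7) hold with $\lambda_*=L=0$, and Step 1 is not needed.

## Appendix B. Proof of Theorem 2

Let $r=p/s>1$. Partition $[p-1]$ into $s$ blocks $B_1,\dots,B_s$ whose sizes differ by at most one. Each block has size at least $\lfloor(p-1)/s\rfloor\ge r/2$. By the inequality of arithmetic and geometric means, at most $r^s$ sets $J$ contain exactly one element of each block. By Lemma 5, $S\cup J$ is good for all these $J$ except with probability at most $2(er)^se^{-n/(2304\kappa)}$.

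Suppose that all these sets are good. Every index lies in some $J$, so every $S\cup\{j\}$ is good as well. Apply Lemma 7 to the set $J$ that picks a largest $|Z_j|$ from each block. It shows that exact recovery implies

$$
M:=\sum_{i=1}^sM_i\le36V,\qquad\text{where }M_i=\max_{j\in B_i}Z_j^2 .
$$

Lemma 6 gives $\Pr(e^{-\kappa M_i}\ge u\mid Z_{B_i^c})\le e^{-ru/4}$ for $0<u\le1$. Integrating over $u$, we get $\mathsf E[e^{-\kappa M_i}\mid Z_{B_i^c}]\le4/r$. Successive conditioning then gives $\mathsf Ee^{-\kappa M}\le(4/r)^s$.

Take $y=\frac s2\log r$. By Markov's inequality, $\Pr(\kappa M\le y)\le4^sr^{-s/2}$. A probability is at most its square root, so also $\Pr(\kappa M\le y)\le2^sr^{-s/4}$. Together with (8), this gives

$$
\Pr(M\le36V)\le2^sr^{-s/4}+2^sr^{-s/(192\kappa)}\le2^{s+1}r^{-s/(192\kappa)},
$$

which proves the theorem. ∎

*Proof of Corollary 3.* The hypothesis on $s$ says that $2\le r^{1/(384\kappa)}$. So the first term in Theorem 2 is at most $2r^{-s/(384\kappa)}$. By the hypothesis on $n$, the second term is at most $2(er)^{-s}\le r^{-s}$. Finally, $r^s\ge p$ because $s\log(p/s)$ increases on $[1,p/e]$. ∎

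## Appendix C. Omitted proofs

### C.1 Proof of Lemma 4

Suppose that two such indices exist for some $\lambda$, and let $T$ consist of $S$ and these two indices. By (3), the vector $w_T\in\mathbb R^{s+2}$ lies in the span of the $s$ columns of $\widehat\Gamma_{TS}$ and one vector in $\{\pm1\}^T$. Given $A$, there are finitely many such spans, and each has dimension at most $s+1$. But given $A$, we have $w_T\sim\mathcal N(0,\sigma^2\widehat\Gamma_{TT}/n)$, which is almost surely nondegenerate because $n\ge s+2$. The event therefore has probability zero for each of the finitely many sets $T$. ∎

### C.2 Proof of Lemma 5

We use the following bound [2, Theorem II.13], [12, Corollary 5.35]. If $G$ is an $n\times k$ matrix of independent standard normals, $n\ge k$ and $t\ge0$, then with probability at least $1-2e^{-t^2/2}$ all singular values of $G$ lie within $\sqrt k+t$ of $\sqrt n$.

Take $k=|T|$ and $G=A_T\Gamma_{TT}^{-1/2}$, where $A_T$ consists of the columns of $A$ indexed by $T$. Put $\delta=1/(8\sqrt\kappa)$ and $b=\delta\sqrt n/3$. Condition (4) says that $\|G^\top G/n-I\|_{\mathrm{op}}\le\delta$, and this holds if all singular values of $G$ lie within $b$ of $\sqrt n$. The claimed bound equals $2e^{k/2-b^2/4}$, which exceeds one if $b\le\sqrt k$. Otherwise $n>k$, and we take $t=b-\sqrt k$, for which $t^2\ge b^2/2-k$. ∎

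### C.3 Proof of Lemma 6

Given any collection of the other coordinates, $Z_j$ is normal with variance at least $1/(\Gamma^{-1})_{jj}\ge1/\kappa$. The mass that a normal law gives to an interval centered at zero is largest when its mean is zero, and it then decreases with the variance. So the conditional probability that $\kappa Z_j^2\le y$ is at most $\Pr(N^2\le y)$, where $N$ is standard normal. If $N'$ is an independent copy of $N$, then

$$
\Pr(N^2\le y)^2\le\Pr(N^2+N'^2\le2y)=1-e^{-y}\le\exp(-e^{-y}).
$$

Reveal the coordinates in $B$ one at a time and multiply these bounds. ∎
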